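\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\comm}{\mathsf{Comm}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\lk}{\mathsf{Link}}
\DeclareMathOperator{\st}{\mathsf{Star}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\calp}{\mathcal P}
\newcommand{\calq}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\bK}{\overline{\mathcal K}}
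\newcommand{\bs}{\backslash}

\begin{document}

\title[Measure equivalence and the coset intersection complex]{The coset intersection complex under measure equivalence and non-uniform quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbott and Mart\'inez-Pedroza showed that quasi-isometries of group pairs preserve the homotopy type and the quasi-isometry type of the coset intersection complex. We extend this theorem to measure equivalences, and to quasi-isometries that merely send each coset into some neighborhood of a coset. When the peripheral structures correspond exactly, the complexes become isomorphic once commensurable vertices are identified. The extension fails if a coset may be sent to two cosets, although for amenable groups any bounded number is allowed. Of the ten properties that those authors proved to be geometric, exactly six survive measure equivalence. As an application, a known quasi-isometry invariant of right-angled Artin groups is shown to be a measure equivalence invariant.
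\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article a \emph{group pair} $(G,\calp)$ is a countable group together with a finite collection of infinite subgroups. Groups are assumed to be finitely generated whenever a word metric is involved. We write $G/\calp$ for the disjoint union of the coset spaces $G/P$, and $G_v=gPg^{-1}$ for the stabilizer of $v=gP$. The \emph{coset intersection complex} $\K(G,\calp)$ has vertex set $G/\calp$, and a finite set $\sigma$ is a simplex when $G_\sigma=\bigcap_{v\in\sigma}G_v$ is infinite. Distances in this complex are measured in the $1$-skeleton and may be infinite.

The complex was introduced by Abbott and Mart\'inez-Pedroza~\cite{AMP}. Their main result, \cite[Theorem 1.4]{AMP}, concerns a \emph{quasi-isometry of pairs} $(G,\calp)\to(H,\calq)$, that is, a quasi-isometry which matches $G/\calp$ with $H/\calq$ up to a uniformly bounded Hausdorff distance. Such a map induces a simplicial map of the complexes that is both a homotopy equivalence and a quasi-isometry. The complex has since been applied to right-angled Artin groups~\cite{AGM}, mapping class groups~\cite{HM}, and Morse subgroups~\cite{FHMM}.

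We show that the invariance holds for a much wider class of equivalences, including some that carry no metric information. Recall that a \emph{measure equivalence coupling} of $G$ and $H$ is a non-zero standard measure space $(\Omega,m)$ with commuting, free, measure preserving actions of $G$ and $H$, each having a fundamental domain of finite measure; see~\cite{Fur}. The basic example is a locally compact group containing $G$ and $H$ as lattices, not necessarily uniform.

\begin{definition}[Comparing subgroups]\label{def:compare}
Let $A\leq G$ and $B\leq H$.
\begin{enumerate}
\item Given a quasi-isometry $q\colon G\to H$, write $A\preceq_q B$ if $q(A)$ lies in a finite neighborhood of $B$. Define $B\preceq_q A$ in the same way, using a quasi-inverse.
\item Given a coupling $\Omega$, a \emph{partial embedding} of $A$ into $B$, in the sense of Sako~\cite{Sako}, is a measurable $A\times B$-invariant set $\Sigma\subseteq\Omega$ with $m(B\bs\Sigma)<\infty$. Let $\Omega(A,B)$ be the essential union of all such sets, and write $A\preceq_\omega B$ if $\omega\in\Omega(A,B)$. Define $B\preceq_\omega A$ by exchanging the two groups.
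\end{enumerate}
In both cases $A\asymp B$ means that $A\preceq B$ and $B\preceq A$.
\end{definition}

\begin{definition}[Weak and exact equivalences]
A quasi-isometry, or a coupling, is a \emph{weak equivalence} between $(G,\calp)$ and $(H,\calq)$ if for every $v\in G/\calp$ there is $w\in H/\calq$ with $G_v\preceq H_w$, and the same holds with the pairs exchanged. For a coupling, this is required at almost every $\omega$. The equivalence is \emph{exact} if the condition holds with $\asymp$ in place of $\preceq$. An exact coupling is called a \emph{measure equivalence of pairs}.
\end{definition}

Since $gP$ and $gPg^{-1}$ are at finite Hausdorff distance, every quasi-isometry of pairs is an exact equivalence. Lemma~\ref{lem:source} produces measure equivalences of pairs from lattices and from orbit equivalences. For orbit equivalence of pairs, see also Correia and Dumoncel~\cite{CD}.

Call two vertices \emph{commensurable} if their stabilizers are. Identifying commensurable vertices of $\K(G,\calp)$ yields the \emph{reduced complex} $\bK(G,\calp)$. Let $\calp^\circ$ be obtained from $\calp$ by keeping one subgroup from each class for commensurability up to conjugacy, and replacing it by its commensurator whenever the index is finite. The pairs $(G,\calp)$ and $(G,\calp^\circ)$ are virtually isomorphic in the sense of~\cite{AMP}.

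\begin{theorem}\label{thm:main}
Consider a weak equivalence between $(G,\calp)$ and $(H,\calq)$. If it is a coupling, fix $\omega$ outside a suitable null set. Let $f\colon G/\calp\to H/\calq$ be any function with $G_v\preceq H_{f(v)}$ for all $v$.
\begin{enumerate}
\item\label{i:he} The function $f$ is a simplicial homotopy equivalence $\K(G,\calp)\to\K(H,\calq)$, and its homotopy class does not depend on the choice of $f$.
\item\label{i:qi} Every vertex is within distance $1$ of the image of $f$, and
\[\dist(u,v)-2\leq\dist(f(u),f(v))\leq\dist(u,v).\]
\item\label{i:iso} If the equivalence is exact, then $f$ can be chosen to induce an isomorphism $\bK(G,\calp)\to\bK(H,\calq)$, with $G_\sigma\asymp H_{f(\sigma)}$ for every simplex $\sigma$.
\item\label{i:circ} For a quasi-isometry of pairs or a measure equivalence of pairs, the complexes $\K(G,\calp^\circ)$ and $\K(H,\calq^\circ)$ are isomorphic.
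\end{enumerate}
\end{theorem}

For quasi-isometries the proof refines the argument of~\cite{AMP}, where an isomorphism was obtained for reduced pairs \cite[Proposition 4.9]{AMP}. The principal new case is that of couplings. The idea of extracting a simplicial map from a coupling is due to Kida, for the curve complex~\cite{Kida}. It was used for extension graphs by Horbez and Huang~\cite{HH} and by Escalier and Horbez~\cite{EH}. Theorem~\ref{thm:main} makes no assumption on the groups.

Ten properties of pairs are shown to be geometric in \cite[Theorem 1.5]{AMP}; we recall them in Section~\ref{sec:properties}. By analogy, call a property of finitely generated group pairs \emph{measurable} if every pair that is measure equivalent to one with the property is virtually isomorphic to one with the property. We settle all ten cases.

\begin{theorem}\label{thm:properties}
Among finitely generated group pairs, the following hold.
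\begin{enumerate}
\item Finite height, finite width, being reducible, and being a network are invariant under measure equivalence of pairs.
\item Being almost malnormal and being reduced are measurable properties.
\item Fenced infinite intersections, finite packing, bounded packing, and thickness of order one are not measurable properties.
\end{enumerate}
\end{theorem}

The next two results describe how far the hypothesis on a quasi-isometry can be relaxed. Say that $q$ is \emph{$k$-piecewise} if there is $M$ such that $q$ sends each coset in $G/\calp$ into the $M$-neighborhood of a union of at most $k$ cosets in $H/\calq$, and a quasi-inverse does the same in the other direction. The first statement below is purely geometric, but our proof of it passes through measure equivalence.

\begin{theorem}\label{thm:piecewise}
Suppose there is a $k$-piecewise quasi-isometry from $(G,\calp)$ to $(H,\calq)$.
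\begin{enumerate}
\item If $G$ is amenable, then $\K(G,\calp)$ and $\K(H,\calq)$ are homotopy equivalent and quasi-isometric.
\item Both conclusions can fail when $G$ is free and $k=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nonuniform}
There are a finitely generated group $\Gamma$, two-ended subgroups $P$ and $Q$, and a quasi-isometry that is an exact equivalence from $(\Gamma,\{P\})$ to $(\Gamma,\{Q\})$, such that $P$ is almost malnormal and $Q$ has infinite index in its centralizer.
\end{theorem}

Thus Theorem~\ref{thm:main} applies, even in the metric setting, to pairs that are not quasi-isometric as pairs. Uniform constants cannot be dropped from part~\eqref{i:circ}, nor from the quasi-isometry invariance of height and width. The same group $\Gamma$ shows that finite stature is not geometric, which answers \cite[Question 5.7]{AMP}; see Proposition~\ref{prop:stature}.

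Finally, there are natural pairs for which the complex is a measure equivalence invariant of the group alone. If $G$ is a graph product, let $\mathcal J_G$ be the collection of standard subgroups spanned by the maximal join subgraphs of the defining graph.

\begin{theorem}\label{thm:products}
Let $G$ and $H$ be graph products of countably infinite groups over finite connected graphs with at least two vertices. If $G$ and $H$ are measure equivalent, then $\K(G,\mathcal J_G)$ and $\K(H,\mathcal J_H)$ are isomorphic.
\end{theorem}

This rests on the fact that couplings recognize maximal products, versions of which appear in groupoid language in~\cite{HH,EH}. We include a direct proof of the form we need. Following~\cite{AGM}, let $\Lambda^{\bowtie}$ be the complex whose simplices are the sets of vertices of a graph $\Lambda$ that lie in a join.

\begin{corollary}\label{cor:raag}
Let $\Lambda_1,\Lambda_2$ be finite connected graphs with at least two vertices. If their right-angled Artin groups are measure equivalent, then $\bigvee_\NN\Lambda_1^{\bowtie}$ and $\bigvee_\NN\Lambda_2^{\bowtie}$ are homotopy equivalent.
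\end{corollary}

For quasi-isometric groups this is the main theorem of Abbott, Genevois and Mart\'inez-Pedroza~\cite{AGM}. No condition on transvections is imposed. We do not know the answer to the following.

\begin{question}
Does Theorem~\ref{thm:piecewise}(1) remain true if only the peripheral subgroups are assumed to be amenable?
\end{question}

\subsection*{Organization}
Section~\ref{sec:equivalences} develops the relation $\preceq$, and Section~\ref{sec:complex} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:properties} occupies Section~\ref{sec:properties}. Theorems~\ref{thm:piecewise} and~\ref{thm:nonuniform} are proved in Section~\ref{sec:qi}, and graph products are treated in Section~\ref{sec:products}.

\section{Equivalences of pairs}\label{sec:equivalences}

For subgroups $C,C'$ of the same group, let $C\preceq C'$ mean that $C\cap C'$ has finite index in $C$. The aim of this section is to show that Definition~\ref{def:compare} lets subgroups of $G$ and of $H$ be handled as if they lay in one group.

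\begin{proposition}\label{prop:preorder}
Fix countable families of subgroups of $G$ and of $H$, each containing the trivial subgroup and closed under finite intersections. On their disjoint union, the following hold for $\preceq_q$ if $q$ is a quasi-isometry, and for $\preceq_\omega$ at almost every point of a coupling.
\begin{enumerate}
\item The relation $\preceq$ is transitive.
\item If $C\preceq C_1$ and $C\preceq C_2$, with $C_1,C_2$ in the same group, then $C\preceq C_1\cap C_2$.
\item If $C\preceq C'$ and $C$ is infinite, then $C'$ is infinite.
\end{enumerate}
\end{proposition}

Only countably many subgroups occur in each application, so we will leave the families implicit.

Let $\Omega$ be a coupling. Subsets of $\Omega$ are measurable and are considered up to null sets. Let $X$ be a fundamental domain for $H$. For an $A\times B$-invariant set $\Sigma$, the function
\[n_\Sigma(\omega)=\#\{hB\in H/B\mid\omega\in h\Sigma\}\]
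is $A\times H$-invariant, and
\begin{equation}\label{eq:covolume}
m(B\bs\Sigma)=\int_X n_\Sigma\,dm.
\end{equation}
This is Sako's function valued measure~\cite[Section 3]{Sako}.

\begin{lemma}\label{lem:calculus}
Let $A,A'\leq G$ and $B,B'\leq H$. The following hold, as do the statements with $G$ and $H$ exchanged.
\begin{enumerate}
\item $(g,h)\,\Omega(A,B)=\Omega(gAg^{-1},hBh^{-1})$, and $\Omega(\{1\},\{1\})=\Omega$.
\item If $A'\preceq A$ and $B\preceq B'$, then $\Omega(A,B)\subseteq\Omega(A',B')$.
\item $\Omega(A,B)\cap\Omega(A,B')\subseteq\Omega(A,B\cap B')$.
\item If $\Omega(A,B)\cap\Omega(B,A')$ is not null, then $A\preceq A'$.
\item If $\Sigma$ is $A\times B$-invariant and $h\Sigma\cap\Sigma$ is null for all $h\in H\setminus B$, then $\Sigma\subseteq\Omega(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and $\sigma$-finiteness. Part (5) follows from~\eqref{eq:covolume}, because there $n_\Sigma\leq1$.

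(2) Let $\Sigma$ be a partial embedding of $A$ into $B$. It has a fundamental domain $D$ of finite measure for $B\cap B'$. If $a_1,\dots,a_r$ represent $A'/(A\cap A')$, then $(A'\times B')\Sigma=\bigcup_i B'a_iD$. This is a partial embedding of $A'$ into $B'$ containing $\Sigma$.

(3) Let $\Sigma$ and $\Sigma'$ be partial embeddings of $A$ into $B$ and $B'$. The set $\Sigma\cap\Sigma'$ is $A\times(B\cap B')$-invariant, and $n_{\Sigma\cap\Sigma'}\leq n_\Sigma n_{\Sigma'}<\infty$ almost everywhere. By~\eqref{eq:covolume}, the sets $\Sigma\cap\Sigma'\cap\{n_\Sigma n_{\Sigma'}\leq N\}$ are partial embeddings of $A$ into $B\cap B'$, and they exhaust $\Sigma\cap\Sigma'$.

(4) Choose partial embeddings $\Sigma$ of $A$ into $B$ and $\Sigma'$ of $B$ into $A'$ with non-null intersection. The function $n'(\omega)=\#\{gA'\mid\omega\in g\Sigma'\}$ is $G\times B$-invariant and almost everywhere finite. So for some $N$ the $B$-invariant set $W=\Sigma\cap\Sigma'\cap\{n'\leq N\}$ is not null. Let $a$ run over representatives of $A/(A\cap A')$. The sets $aW$ lie in $\Sigma$ and satisfy $m(B\bs aW)=m(B\bs W)>0$. Since $aW\subseteq a\Sigma'\cap\{n'\leq N\}$, no point lies in more than $N$ of them. Therefore
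\[[A:A\cap A']\cdot m(B\bs W)\leq N\cdot m(B\bs\Sigma)<\infty.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:preorder}]
In a word metric, the intersection of finite neighborhoods of two subgroups lies in a finite neighborhood of their intersection \cite[Lemma 4.4]{AMP}. In particular, for subgroups of one group, $C\preceq C'$ if and only if $C$ lies in a finite neighborhood of $C'$. This gives (1) and (2) for $\preceq_q$. For $\preceq_\omega$ they follow from Lemma~\ref{lem:calculus}(2)--(4), after discarding countably many null sets. In both cases the two trivial subgroups are $\asymp$-equivalent. So if $C\preceq C'$ and $C'$ is finite, transitivity shows that the trivial subgroup has finite index in $C$. This proves (3).
\end{proof}

The following lemma is our source of examples.

\begin{lemma}\label{lem:source}
The pairs $(G,\calp)$ and $(H,\calq)$ are measure equivalent in each of these cases.
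\begin{enumerate}
\item $G$ and $H$ are lattices in a locally compact second countable group $L$, and $L$ acts continuously on a discrete set that is isomorphic to $G/\calp$ as a $G$-set and to $H/\calq$ as an $H$-set.
\item $G$ and $H$ have free probability measure preserving actions with the same orbits, and there is a measurable family of bijections $\theta_x\colon G/\calp\to H/\calq$ such that $\theta_{gx}g=h\theta_x$ whenever $gx=hx$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case there are a coupling $\Omega$ and bijections $\Theta_\omega\colon G/\calp\to H/\calq$ with $\Theta_{(g,h)\omega}=h\Theta_\omega g^{-1}$. In (1), take $\Omega=L$ with $(g,h)\omega=h\omega g^{-1}$, and let $\Theta_\omega$ be the action of $\omega$. In (2), take the orbit relation with $(g,h)(x,y)=(gx,hy)$, and put $\Theta_{(x,hx)}=h\theta_x$. Lemma~\ref{lem:calculus}(5), applied in both directions to the set $\{\omega\mid\Theta_\omega(v)=w\}$, shows that $G_v\asymp_\omega H_w$ on that set.
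\end{proof}

We close with some notation for representations. Let $Z\subseteq\Omega$ be $A\times H$-invariant, and let $H$ act orthogonally on a separable real Hilbert space $\mathcal H$. Write $L^2_H(Z,\mathcal H)$ for the space of $H$-equivariant maps $Z\to\mathcal H$ that are square integrable over $Z\cap X$. The group $A$ acts orthogonally on it by $(a\xi)(\omega)=\xi(a^{-1}\omega)$. In any orthogonal representation of $A$ without non-zero invariant vectors,
\begin{equation}\label{eq:ergodic}
\inf_{a\in A}\langle\eta,a\xi\rangle\leq0\qquad\text{for all }\xi,\eta.
\end{equation}
Indeed, the shortest vector in the closed convex hull of $A\xi$ is invariant, and hence zero.

\section{The coset intersection complex}\label{sec:complex}

A finite set of vertices is a simplex of $\K(G,\calp)$ if and only if its image is a simplex of $\bK(G,\calp)$. The commensurability class of $v$ consists of at most $|\calp|$ orbits of $\comm_G(G_v)$, so it is finite exactly when $G_v$ has finite index in its commensurator. The next lemma shows that couplings detect this condition. It plays the role of the uniform constant in a quasi-isometry of pairs.

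\begin{lemma}[Commensurators correspond]\label{lem:comm}
Let $A\leq G$ and $B\leq H$. For almost every $\omega$ with $A\asymp_\omega B$, we have $\comm_G(A)\asymp_\omega\comm_H(B)$. If such $\omega$ form a non-null set, then $[\comm_G(A):A]$ is finite if and only if $[\comm_H(B):B]$ is finite.
\end{lemma}

\begin{proof}
The set $\Sigma=\Omega(A,B)\cap\Omega(B,A)$ is invariant under $\comm_G(A)\times\comm_H(B)$, by Lemma~\ref{lem:calculus}(1) and (2). If $h\Sigma\cap\Sigma$ is not null, then $B$ and $hBh^{-1}$ are commensurable by part (4) of that lemma. Part (5) now gives $\Sigma\subseteq\Omega(\comm_G(A),\comm_H(B))$, and the other direction is symmetric. If $A$ has finite index in its commensurator, then almost everywhere on $\Sigma$,
\[\comm_H(B)\preceq\comm_G(A)\preceq A\preceq B.\]
The last assertion follows from transitivity and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
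We use Proposition~\ref{prop:preorder} throughout. Let $f_1,f_2$ be two choices of $f$, and let $\sigma$ be a simplex. For $v\in\sigma$ we have $G_\sigma\preceq G_v\preceq H_{f_i(v)}$. Hence $G_\sigma\preceq H_{f_1(\sigma)\cup f_2(\sigma)}$, and the latter group is infinite. So $f_1$ and $f_2$ are simplicial and contiguous, and therefore homotopic.

Choose $f'\colon H/\calq\to G/\calp$ with $H_w\preceq G_{f'(w)}$; it is simplicial for the same reason. Since $G_v\preceq G_{f'f(v)}$, the set $\sigma\cup f'f(\sigma)$ is a simplex whenever $\sigma$ is. Thus $f'f$ is contiguous to the identity, and likewise for $ff'$. This proves~\eqref{i:he}. The maps $f,f'$ are $1$-Lipschitz, and their two compositions move vertices by at most $1$. This proves~\eqref{i:qi}.

If the equivalence is exact, choose $f$ and $f'$ with $G_v\asymp H_{f(v)}$ and $H_w\asymp G_{f'(w)}$. By transitivity they induce mutually inverse bijections between the commensurability classes, and both are simplicial. We have $G_\sigma\preceq H_{f(\sigma)}$ as before. Also $H_{f(\sigma)}\preceq G_v$ for each $v\in\sigma$, so $H_{f(\sigma)}\preceq G_\sigma$. This proves~\eqref{i:iso}.

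Under the hypotheses of~\eqref{i:circ}, the class of $v$ is finite if and only if the class of $f(v)$ is finite. For couplings this is Lemma~\ref{lem:comm}. For a quasi-isometry of pairs it holds because $f$ and $f'$ may be chosen finite-to-one \cite[Proposition 3.4]{AMP}. Now $\K(G,\calp^\circ)$ has the same reduced complex as $\K(G,\calp)$. Over a vertex of the reduced complex it has one vertex if the corresponding class in $G/\calp$ is finite, and countably infinitely many otherwise. The same is true for $H$, so the isomorphism in~\eqref{i:iso} lifts.
\end{proof}

\begin{remark}\label{rem:exact}
Suppose that in each of the two pairs, the relation $\preceq$ between vertex stabilizers implies commensurability. Then every weak equivalence is exact, because $G_v\preceq H_{f(v)}\preceq G_{f'f(v)}\preceq G_v$, and similarly for $H$.
\end{remark}

\section{Measurable properties of group pairs}\label{sec:properties}

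By \cite[Theorem 1.6 and Section 5]{AMP}, six of the ten properties can be read from $\K=\K(G,\calp)$. The pair has \emph{finite height} if $\K$ is finite dimensional, has \emph{finite width} if the cliques of $\K$ have bounded size, and is \emph{almost malnormal} if $\K$ has no edges. It has \emph{fenced infinite intersections} if there are finitely many orbits of edges, and \emph{finite packing} if there are finitely many orbits of simplices. It is a \emph{network} if $\calp\neq\emptyset$ and some connected cocompact subgraph contains every vertex.

The pair is \emph{reducible} if each $P\in\calp$ has finite index in its commensurator. It is \emph{reduced} if each $P$ equals its commensurator and no two are conjugate. It has \emph{bounded packing} if, for each $r$, the sets of cosets that are pairwise within distance $r$ have bounded size. It is \emph{thick of order one} if it is a network, its cosets are uniformly unconstricted, and $G$ is not unconstricted. Here unconstricted refers to the absence of cut points in asymptotic cones; see \cite[Section 5.5]{AMP}.

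\subsection{Height, width, malnormality and networks}

\begin{proof}[Proof of Theorem~\ref{thm:properties}(1) and (2)]
Reducibility is invariant by Lemma~\ref{lem:comm}. Every finite subset of a commensurability class is a simplex, and in a reducible pair the classes have bounded size. So a pair has finite height if and only if it is reducible and $\bK$ is finite dimensional. It has finite width if and only if it is reducible and $\bK$ has cliques of bounded size. Both conditions are invariant by Theorem~\ref{thm:main}\eqref{i:iso}.

A pair with $\calp\neq\emptyset$ is a network if and only if $\K$ is connected. Indeed, if $\K$ is connected, take a finite connected subgraph containing $P$ and $sP$ for all $P\in\calp$ and all $s$ in a finite generating set. Its translates form the required subgraph. So being a network is invariant by Theorem~\ref{thm:main}\eqref{i:he}.

If $(G,\calp)$ is reduced, then $(H,\calq)$ is reducible, and hence $(H,\calq^\circ)$ is reduced. If $\calp$ is almost malnormal, then $\calp^\circ=\calp$, and $\calq^\circ$ is almost malnormal by Theorem~\ref{thm:main}\eqref{i:circ}.
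\end{proof}

The other four properties are quasi-isometry invariants of pairs~\cite{AMP}, so virtual isomorphisms preserve them. To prove Theorem~\ref{thm:properties}(3), it is therefore enough to find, for each of them, two measure equivalent pairs of which exactly one has the property. This is done in the next three subsections.

\subsection{Finite packing and fenced infinite intersections}

\begin{proposition}\label{prop:packing}
There are measure equivalent pairs $(G_1,\{P_1\})$ and $(G_2,\{P_2\})$, with all four groups finitely generated, whose coset intersection complexes are graphs. The first has one orbit of edges, and the second has infinitely many.
\end{proposition}

The groups will be a uniform and a non-uniform lattice in one locally compact group. Let $T$ be the trivalent tree, $E$ its set of edges, $I=E\times E$, and $S=\Aut(T)\times\Aut(T)$. The group $\Delta_1=(\ZZ/2*\ZZ/3)^2$ is a lattice in $S$ that is transitive on $I$. The group $\Delta_2=\mathrm{SL}_2(\FF_2[t,t^{-1}])$, acting on the Bruhat--Tits trees at $t=0$ and $t=\infty$, is a finitely generated non-uniform lattice in $S$; see~\cite{Behr,Serre}. It has infinitely many orbits on $I$.

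Let $M$ be the space of locally constant functions $\partial T\to\FF_2$ modulo constants. For $e\in E$, let $m_e\in M$ be the indicator function of either side of $e$. These vectors are distinct and non-zero, and they span $M$. Put $B=M\otimes M$, with its natural $S$-action, and $b_i=m_e\otimes m_{e'}$ for $i=(e,e')\in I$.

\begin{lemma}\label{lem:module}
For $j=1,2$, the $\Delta_j$-module $B$ is finitely generated, and its non-zero vectors have finite stabilizers.
\end{lemma}

\begin{proof}
The stabilizer in $\Aut(T)$ of a non-zero element of $M$ is compact, because it permutes the finitely many maximal half-trees on whose boundaries the function is constant. A non-zero element of $B$ determines smallest finite subspaces $M_1,M_2\neq0$ such that it lies in $M_1\otimes M_2$. Hence its stabilizer in $S$ is compact, and its stabilizer in a lattice is finite.

Finite generation is clear for $\Delta_1$. By \cite[II.1.6]{Serre}, the group $\mathrm{SL}_2(\FF_2[t])$ acts on the second tree with a ray $e_0,e_1,\dots$ as fundamental domain, and at the vertex between $e_{n-1}$ and $e_n$ both edges other than $e_n$ are translates of $e_{n-1}$. The three vectors $m_e$ at any vertex sum to zero. By induction, $m_{e_0}$ generates $M$ over $\mathrm{SL}_2(\FF_2[t])$. This group is a vertex stabilizer for the action of $\Delta_2$ on the first tree. Consequently, for an edge $e$ at that vertex, $m_e\otimes M$ is finitely generated over the stabilizer of $e$. As $\Delta_2$ is transitive on the edges of the first tree, $B$ is finitely generated over $\Delta_2$.
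\end{proof}

Let $A$ be the free group on $\{x_e,y_e\mid e\in E\}$. The first factor of $S$ permutes the $x_e$, and the second permutes the $y_e$. For $i=(e,e')$ put $a_i=[x_e,y_{e'}]$. The $a_i$ freely generate a subgroup of $A$, so the graph $\Phi$ with vertex set $A$ and an edge labelled $i$ from each $c$ to $ca_i$ is a forest. Call a coset $c\langle a_i\rangle$ a \emph{line} of $\Phi$. The subgroups $\langle a_i\rangle$ are maximal cyclic and pairwise non-conjugate, so no non-trivial element of $A$ preserves two distinct lines. Define the $(A\rtimes S)$-module
\[W=(\FF_2[A]\otimes B)\big/\langle\, c\otimes b_i-ca_i\otimes b_i\mid c\in A,\ i\in I\,\rangle.\]
The class of $c\otimes b_i$ depends only on the line $c\langle a_i\rangle$; call it a \emph{line vector}. Set $P_j=A\rtimes\Delta_j$ and $G_j=W\rtimes P_j$.

\begin{lemma}\label{lem:lines}
Distinct lines have distinct non-zero line vectors. A non-zero vector of $W$ has infinite stabilizer in $P_j$ if and only if it is a line vector. Two distinct line vectors have finite common stabilizer.
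\end{lemma}

\begin{proof}
The space $W$ is a direct sum over the components of $\Phi$. Each summand is the amalgam of a tree of vector spaces, with vertex spaces $c\otimes B$ and edge spaces $\langle b_i\rangle$. In such an amalgam the vertex spaces embed, and the spans of the two sides of an edge intersect exactly in the edge space. Say that a subtree \emph{carries} the vectors in the span of its vertex spaces. If two disjoint subtrees carry $w\neq0$, then $w$ spans the space of every edge between them. If two intersecting finite subtrees carry $w$, then so does their intersection, as one sees by removing leaves one at a time. Since the $b_i$ are distinct, the vertices carrying a line vector are exactly those of its line. This gives the first assertion. Every other non-zero vector of a summand is carried by a smallest finite subtree.

The stabilizer of a vector of the latter kind has a finite index subgroup fixing that subtree pointwise. After translating the subtree to contain $1$, this subgroup lies in $\Delta_j$. It fixes a label $i\in I$ if the subtree has an edge, and a non-zero vector of $B$ otherwise. In both cases it is finite.

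The common stabilizer of two distinct lines meets $A$ trivially, and its image in $\Delta_j$ fixes a label. So it too is finite. The stabilizer of any vector virtually fixes each of its components in the direct sum. It follows that a non-zero vector with infinite stabilizer is a line vector. Conversely, $ca_ic^{-1}$ fixes $c\otimes b_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
The group $\Delta_j$ has two orbits on the basis of $A$, and $1\otimes B$ generates $W$ over $A$. By Lemma~\ref{lem:module}, $P_j$ and $G_j$ are finitely generated. The group $S$ acts on $W\rtimes A$ with open stabilizers, so $L=W\rtimes(A\rtimes S)$ is locally compact with $S$ open, and $G_1,G_2$ are lattices in $L$. Since $L/(A\rtimes S)=W=G_j/P_j$, the pairs are measure equivalent by Lemma~\ref{lem:source}(1).

By Lemma~\ref{lem:lines}, two vertices $w,w'\in W$ are adjacent exactly when $w-w'$ is a line vector, and there are no $2$-simplices. The $G_j$-orbits of edges correspond to the $P_j$-orbits of lines, and so to the $\Delta_j$-orbits on $I$.
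\end{proof}

\subsection{Bounded packing}

\begin{proposition}\label{prop:bounded}
There are measure equivalent pairs $(G,\{P\})$ and $(H,\{Q\})$, with $G$ and $H$ finitely generated and amenable, of which only the second has bounded packing.
\end{proposition}

Let $V$ be a countable set and $D\leq\Sym(V)$ a closed subgroup. A cocycle $c\colon R\to D$ on a probability measure preserving equivalence relation has \emph{dense range} if, for all non-null sets $U,U'$ and every non-empty open $O\subseteq D$, a non-null set of $x\in U$ have an $R$-equivalent point $y\in U'$ with $c(y,x)\in O$. For a measurable $D$-valued function $F$, put $c^F(y,x)=F(y)c(y,x)F(x)^{-1}$.

We need a version of the uniqueness theorem of Golodets and Sinelshchikov~\cite{GS}. As our $D$ is not locally compact, we include the classical back-and-forth argument.

\begin{lemma}\label{lem:unique}
Let $R_1,R_2$ be hyperfinite measure preserving relations on non-atomic standard probability spaces, and let $c_i\colon R_i\to D$ have dense range. Then some measure preserving isomorphism $R_1\to R_2$ carries $c_1^{F_1}$ to $c_2^{F_2}$, for suitable $F_1,F_2$.
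\end{lemma}

\begin{proof}
Having dense range passes from $c$ to $c^F$, since $F$ is nearly constant on a suitable non-null subset of any non-null set. By exhaustion, any two sets of equal measure are related by a bijection with graph in $R_i$ along which the cocycle lies in a prescribed non-empty open set.

A \emph{castle} is a countable partition of the space into \emph{levels}, grouped into finite \emph{towers}. Each tower has a base level and bijections from the base to its other levels, with graphs in $R_i$, along each of which the cocycle is constant. Starting from trivial castles and $F_i=1$, we construct finer and finer castles for $c_1^{F_1}$ and $c_2^{F_2}$ whose levels correspond, with equal measures and equal constants. At step $n$ we allow changes of $F_i$ that alter neither the cocycle along existing towers nor the restrictions of $F_i(x)^{\pm1}$ to the first $n$ points of $V$.

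Suppose $n$ is odd. After subdividing towers on both sides, these restrictions are constant on levels. Then each tower $\tau$ has an open subgroup $N_\tau\leq D$ with the following property, on both sides. If $f$ maps the base of $\tau$ into $N_\tau$, and is extended to the other levels by conjugating with the constants of $\tau$, then $F_i\mapsto fF_i$ is allowed.

The restriction of $R_1$ to the union of the bases is hyperfinite. Choose a finite subrelation of it, and cut this into countably many finite towers, with each level inside the base of one old tower. Cut further, so that along each new bijection $t$, with image in the base of $\tau$, the cocycle lies in a single coset $N_\tau\kappa_t$. An allowed change makes it equal to $\kappa_t$. Saturating by the old towers gives a finer castle. By taking the subrelation large and the cuts fine, we arrange that this castle approximates to within $1/n$ the first $n$ members of a fixed dense sequence of measurable sets, and of a fixed sequence of transformations generating $R_1$.

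On the second side, cut the old bases into pieces of the corresponding measures. The first paragraph provides corresponding bijections along which the cocycle lies in $N_\tau\kappa_t$, and an allowed change makes it equal to $\kappa_t$. For even $n$, exchange the two sides.

The functions $F_i$ converge pointwise in $D$. The correspondence of levels extends to an isomorphism of measure spaces that matches all the tower bijections. These bijections generate $R_1$ and $R_2$, and the limiting cocycles agree along them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $G\leq\Sym(\ZZ)$ be generated by the shift and a transposition of adjacent integers, and let $P$ be the stabilizer of $0$. This group contains all finitely supported permutations and is amenable. It is $2$-transitive on $G/P=\ZZ$, so any two distinct cosets are the same distance apart, and bounded packing fails.

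Let $C=\{1,\dots,5\}^\NN$ be the boundary of the rooted $5$-ary tree, and let $\mathcal W$ be the profinite iterated wreath product of copies of $\mathrm{Alt}(5)$, acting on $C$. As in~\cite{Segal}, let $a\in\mathrm{Alt}(5)$ act on the first letter, and define $\bar a$ by
\[\bar a(1w)=1\,\bar a(w),\qquad\bar a(2w)=2\,a(w),\qquad\bar a(lw)=lw\quad(l\geq3).\]
Let $H\leq\mathcal W$ be generated by all $a$ and $\bar a$. These are bounded automata, so $H$ is amenable~\cite{BKN}. Conjugates of $\bar a$ place $\bar a$ and $a$ below any two distinct letters. Taking commutators of two such elements that share just one letter, and using that $\mathrm{Alt}(5)$ is perfect, we find that $H$ contains a copy of itself acting below each single letter. Hence $H$ contains every finitary element of $\mathcal W$.

Each generator changes at most one letter of a sequence, so the set $V$ of sequences that are eventually $1$ is an $H$-orbit. Let $Q$ be a point stabilizer. For each $r$ there is $n$ such that two distinct cosets within distance $r$ correspond to sequences that differ among the first $n$ letters. So at most $5^n$ cosets are pairwise within distance $r$, and $(H,\{Q\})$ has bounded packing.

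Let $D=\{\sigma\in\mathcal W\mid\sigma V=V\}$, a closed subgroup of $\Sym(V)$. Every non-empty open subset of $D$ contains infinitely many finitary elements. Since the Bernoulli action of $H$ is mixing, the cocycle $(hy,y)\mapsto h$ on its orbit relation has dense range in $D$.

We now construct such a cocycle for $G$. Give $C^\ZZ$ the product of the uniform measures, and let $G$ permute the coordinates. Let $X$ be the quotient by the diagonal action of the compact group $\mathcal W$. The action of $G$ on $X$ is essentially free. Indeed, if $g$ moves $i$ and fixes the class of $x$, then $d(x_i,x_j)=d(x_{gi},x_{gj})$ for all $j$, where $d$ is the standard ultrametric. Given $x_i\neq x_{gi}$, infinitely many of these conditions are independent, with probabilities bounded away from $1$.

Almost surely the points $x_i$ are distinct and dense in $C$. The pointwise stabilizer in $\mathcal W$ of a finite set has open orbits on its complement. Back-and-forth and compactness therefore give a bijection $\varphi_x\colon\ZZ\to V$ of the form $i\mapsto\sigma x_i$ with $\sigma\in\mathcal W$. If we always choose the first admissible partner in fixed enumerations, then $\varphi_x$ is a measurable function on $X$. Put
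\[c(gx,x)=\varphi_{gx}\,g\,\varphi_x^{-1}\in D.\]

We claim that $c$ has dense range. Let $U,U'\subseteq X$ be non-null, and let $O=\{\tau\mid\tau\mathbf v=\sigma\mathbf v\}$, where $\sigma\in D$ and $\mathbf v$ is a finite tuple of distinct points of $V$. After shrinking the two sets, $\varphi_x^{-1}(\mathbf v)$ is a constant tuple $\mathbf i$ on $U$, and $\varphi_x^{-1}(\sigma\mathbf v)$ is a constant tuple $\mathbf j$ on $U'$. It suffices to find $g$ with $g\mathbf i=\mathbf j$ and $gU\cap U'$ non-null. Choose $g_n\in G$ with $g_n\mathbf i=\mathbf j$ and $|g_nl|\to\infty$ for every other integer $l$. Approximating by events that depend on finitely many coordinates gives
\[\Pr(g_nU\cap U')\longrightarrow\int\Pr(U\mid x_{\mathbf i}=z)\,\Pr(U'\mid x_{\mathbf j}=z)\,dz.\]
Both factors are $\mathcal W$-invariant functions of $z$, have positive integral, and vanish off the single orbit $\mathcal W\mathbf v$. So this orbit has positive measure and both factors are positive constants on it. The limit is positive, as claimed.

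Both orbit relations are hyperfinite~\cite{OW}. Identify them by Lemma~\ref{lem:unique}, with $c_1=c$. The bijections $\theta_x=F_2(x)^{-1}F_1(x)\varphi_x$ then satisfy the hypothesis of Lemma~\ref{lem:source}(2).
\end{proof}

\subsection{Thickness}

The last case of Theorem~\ref{thm:properties} fails for a simple reason: measure equivalence does not distinguish $\ZZ$ from $\ZZ^2$.

\begin{example}
Let $G$ and $H$ be the graph products over the path with four vertices whose vertex groups are all $\ZZ^2$ and all $\ZZ$, respectively. In each group take the three edge subgroups and the first vertex subgroup as peripheral structure. The construction in \cite[Proposition 4]{HH} gives free actions of $G$ and $H$ on one probability space such that corresponding vertex groups have the same orbits. Then so do corresponding peripheral subgroups. The bijection $gP\mapsto Pg^{-1}x$, from $G/P$ to the set of $P$-orbits in $Gx$, and its analogue for $H$ provide the maps $\theta_x$ of Lemma~\ref{lem:source}(2). So the pairs are measure equivalent.

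The first pair is a network of undistorted free abelian groups of rank at least two, and all asymptotic cones of $G$ have cut points~\cite{BC}. Hence it is thick of order one. The second pair is not, since one of its peripheral subgroups is an undistorted copy of $\ZZ$, whose asymptotic cones are lines.
\end{example}

\section{Piecewise and non-uniform quasi-isometries}\label{sec:qi}

\subsection{Unions of cosets}

For amenable groups we use Shalom's observation that a quasi-isometry gives rise to a measure equivalence coupling~\cite{Shalom}.

\begin{proof}[Proof of Theorem~\ref{thm:piecewise}(1)]
Let $p$ be a quasi-inverse of $q$. Let $\Omega$ be the closure, under pointwise convergence, of the orbit of $(q,p)$ for the action
\[(g,h)(q,p)=(hqg^{-1},gph^{-1}).\]
Each $\omega=(q_\omega,p_\omega)\in\Omega$ is a pair of quasi-inverse quasi-isometries with the original constants. It is also $k$-piecewise with the same $M$. Indeed, along a subsequence, each of the $k$ cosets covering the image of a given coset either is constant or leaves every ball.

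The sets $X=\{q_\omega(1)=1\}$ and $\{p_\omega(1)=1\}$ are compact open fundamental domains for free actions of $H$ and $G$. By amenability, $G$ preserves a probability measure on $H\bs\Omega\cong X$. Its lift is finite on compact sets, so it makes $\Omega$ a coupling. By Theorem~\ref{thm:main}, it suffices to show that $\Omega$ is a weak equivalence.

Let $P\in\calp$, and suppose that the $P\times H$-invariant set
\[Z=\Omega\setminus\bigcup_{w\in H/\calq}\Omega(P,H_w)\]
is not null. If $\eta\in L^2_H(Z,\ell^2(H/\calq))$ is $P$-invariant, then each set $\{\omega\in Z\mid|\eta(\omega)(w)|>\varepsilon\}$ is a partial embedding of $P$ into $H_w$, by~\eqref{eq:covolume} and Chebyshev's inequality. These sets are therefore null, and $\eta=0$.

Let $\xi(\omega)$ be the indicator function of the set of cosets within distance $M$ of $q_\omega(1)$. Then $(a\xi)(\omega)$ is the corresponding function for $q_\omega(a)$. Applying~\eqref{eq:ergodic} repeatedly, we find $a_0,\dots,a_k\in P$ with
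\[\sum_{i<j}\langle a_i\xi,a_j\xi\rangle<m(Z\cap X).\]
But for every $\omega$, two of the $k+1$ points $q_\omega(a_i)$ are within $M$ of a common coset. So the sum is at least $m(Z\cap X)$, a contradiction. Conjugates of $P$ are covered by Lemma~\ref{lem:calculus}(1), and the argument for $\calq$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:piecewise}(2)]
Let $F$ be the free group on a set of six letters. Let $\Lambda$ be a hexagon on this set, and $\Lambda'$ a union of two disjoint triangles. Let $\calp$ and $\calq$ consist of the subgroups $\langle x,y\rangle$ given by the edges of $\Lambda$ and $\Lambda'$.

The vertices $P\in\calp$ span a connected subgraph that meets its translate by each letter, so $\K(F,\calp)$ is connected. Conjugates of the two free factors given by the triangles intersect trivially, so $\K(F,\calq)$ is disconnected. It remains to build a $2$-piecewise isometry.

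Assign a permutation $\sigma_u$ of the letters to each reduced word $u$, starting with $\sigma_1=\mathrm{id}$. If $u$ ends in $x^{\varepsilon}$, where $\varepsilon=\pm1$, put $\sigma_{ux^\varepsilon}=\sigma_u$. If $u$ does not end in $x^{\pm1}$, choose $\sigma=\sigma_{ux}=\sigma_{ux^{-1}}$ so that:
\begin{itemize}
\item $\sigma(x)=\sigma_u(x)$;
\item $\sigma$ maps the $\Lambda$-neighbors of $x$ onto the $\Lambda'$-neighbors of $\sigma(x)$;
\item if $u$ ends in $y^{\pm1}$ and $y$ is a $\Lambda$-neighbor of $x$, then $\sigma(y)=\sigma_u(y)$.
\end{itemize}
These conditions are compatible, since in the third case $\sigma_u(x)$ and $\sigma_u(y)$ are adjacent in $\Lambda'$ by induction. The rules $q(1)=1$ and $q(ux^\varepsilon)=q(u)\sigma_u(x)^\varepsilon$, for $ux^\varepsilon$ reduced, define an automorphism $q$ of the Cayley tree.

Let $xy$ be an edge of $\Lambda$, and let $u$ be the shortest element of a coset $u\langle x,y\rangle$. If $w\in\langle x,y\rangle$ begins with $x^{\pm1}$, then $\sigma_{uw}$ agrees with $\sigma_{ux}$ on $\{x,y\}$, by induction on the length of $w$. The same holds with $x$ and $y$ exchanged. Hence
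\[q(u\langle x,y\rangle)\subseteq q(u)\langle\sigma_{ux}(x),\sigma_{ux}(y)\rangle\ \cup\ q(u)\langle\sigma_{uy}(x),\sigma_{uy}(y)\rangle,\]
a union of two cosets in $F/\calq$. The inverse of $q$ is described by the permutations $\sigma_u^{-1}$, which obey the same rules with $\Lambda$ and $\Lambda'$ exchanged.
\end{proof}

\subsection{Non-uniform constants}

Let $\mathcal O$ be the Hurwitz order in the rational quaternions, and let $\Gamma$ be the image of $\mathcal O[1/65]^\times$ in $\mathrm{PGL}_2(\QQ_5)\times\mathrm{PGL}_2(\QQ_{13})$. We use two standard facts; see~\cite{Lub}. The group $\Gamma$ acts properly and cocompactly on the product $T_5\times T_{13}$ of the Bruhat--Tits trees. By strong approximation, the closure of its projection to either factor contains $\mathrm{PSL}_2$.

Lines in a tree are topologized as pairs of ends. The quasi-isometry in Theorem~\ref{thm:nonuniform} comes from the following version of Cantor's argument.

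\begin{lemma}\label{lem:cantor}
Let $T$ be a regular tree of finite valence at least three. Let $\mathcal L,\mathcal L'$ be countable dense sets of lines, in each of which distinct lines have no common end. Then an automorphism of $T$ maps $\mathcal L$ onto $\mathcal L'$.
\end{lemma}

\begin{proof}
Fix a vertex $o$. Suppose that an automorphism $\varphi$ fixing $o$ maps $\ell_1,\dots,\ell_n\in\mathcal L$ into $\mathcal L'$, and let $\ell\in\mathcal L$ be a further line. Choose disjoint half-trees around the two ends of $\varphi(\ell)$ that miss $o$ and every $\varphi(\ell_i)$. By density, some $\ell'\in\mathcal L'$ has one end in each of them. An automorphism supported on these half-trees maps $\varphi(\ell)$ to $\ell'$, so the partial matching extends to $\ell$. Alternating between $\mathcal L$ and $\mathcal L'$ gives a bijection, each finite part of which is realized in the stabilizer of $o$. This stabilizer is compact, so the whole bijection is realized.
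\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Consider the quaternions
\[a=\tfrac12(3+3i+j+k),\qquad b=1+2i,\qquad c=3+2i.\]
Both $a$ and $b$ have norm $5$ and trace prime to $5$. So they are elliptic on $T_{13}$ and hyperbolic on $T_5$, with axes $\ell_a$ and $\ell_b$. The element $c$ commutes with $b$ and is hyperbolic on $T_{13}$. Thus $Q=\langle b\rangle$ has infinite index in its centralizer.

The rational quaternions that preserve a given line in $\QQ_5^2$ form a proper subalgebra of a quaternion division algebra, and hence a field. Therefore elements of $\Gamma$ with a common fixed end in $T_5$ commute, and two axes with a common end coincide. The orbits $\Gamma\ell_a$ and $\Gamma\ell_b$ are dense, because $\mathrm{PSL}_2(\QQ_5)$ is $2$-transitive on ends. By Lemma~\ref{lem:cantor}, an automorphism $\varphi$ of $T_5$ maps $\Gamma\ell_a$ onto $\Gamma\ell_b$.

Let $P$ be the stabilizer of $\ell_a$. The subgroup fixing both ends has index at most two and lies in $\QQ(a)^\times/\QQ^\times$. Now $\QQ(a)=\QQ(\sqrt{-11})$, and $-11$ is not a square modulo $13$. So this subgroup is relatively compact in $\mathrm{PGL}_2(\QQ_{13})$, and it acts properly on $\ell_a$. Thus $\langle a\rangle$ has finite index in $P$. If $P\cap\gamma P\gamma^{-1}$ is infinite, then a non-trivial power of $a$ preserves $\gamma\ell_a$, which forces $\gamma\in P$. Hence $P$ is almost malnormal.

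Under an orbit map, $\gamma P\gamma^{-1}$ and $\gamma Q\gamma^{-1}$ are at finite Hausdorff distance from $\gamma\ell_a\times\{o\}$ and $\gamma\ell_b\times\{o\}$, for any $o\in T_{13}$. So the quasi-isometry of $\Gamma$ induced by $\varphi\times\mathrm{id}$ is an exact equivalence.
\end{proof}

A pair has \emph{finite stature}, in the sense of Huang and Wise~\cite{HW}, if for each $P\in\calp$ there are finitely many $P$-conjugacy classes of infinite subgroups $P\cap C$, where $C$ is an intersection of conjugates of members of $\calp$.

\begin{proposition}\label{prop:stature}
Finite stature is not a geometric property of group pairs.
\end{proposition}

\begin{proof}
Let $\Gamma_0\leq\Gamma$ be the stabilizer of a vertex of $T_{13}$. The product of free groups $F_3\times F_7$ also acts properly and cocompactly on $T_5\times T_{13}$. Thus $(\Gamma,\{\Gamma_0\})$ is quasi-isometric as a pair to $(F_3\times F_7,\{F_3\})$, which has finite stature because $F_3$ is normal.

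Call a pair \emph{uniformly commensurated} if the indices $[G_u:G_u\cap G_v]$ are bounded over all $u,v\in G/\calp$. Virtual isomorphism is generated by passing to commensurable peripheral subgroups, to quotients by finite normal subgroups, and to finite index subgroups. Each operation changes these indices by bounded factors, so it and its inverse preserve this condition.

In any pair virtually isomorphic to $(\Gamma,\{\Gamma_0\})$ all the indices are finite, so finite stature would make it uniformly commensurated. However, by strong approximation, $\Gamma_0$ is transitive on each sphere about its fixed vertex in $T_{13}$. So $(\Gamma,\{\Gamma_0\})$ is not uniformly commensurated.
\end{proof}

\section{Graph products and right-angled Artin groups}\label{sec:products}

Let $H$ be a graph product of countably infinite groups over a finite connected graph $\Lambda$ with at least two vertices. For a set $S$ of vertices, let $H_S$ be the subgroup generated by the corresponding vertex groups, and let $\lk(S)$ be the set of vertices adjacent to all of $S$. Conjugates of $H_S$ are called \emph{parabolic of type $S$}. We use the following facts from \cite[Section 3]{AM}.
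\begin{itemize}
\item The intersection of two parabolic subgroups is parabolic.
\item An inclusion of parabolic subgroups gives an inclusion of types, and a proper inclusion gives a proper one.
\item The normalizer of $H_S$ is $H_{S\cup\lk(S)}$.
\end{itemize}
The main step towards Theorem~\ref{thm:products} is the next proposition. Its proof uses the parabolic supports of~\cite{HH}, together with a spectral gap argument in the manner of Popa~\cite{Popa} and Sako~\cite{Sako}.

\begin{proposition}\label{prop:join}
Let $\Omega$ be a coupling of a countable group $G$ with $H$. Let $A,B\leq G$ commute, with $A$ infinite and $B$ non-amenable. Then for almost every $\omega$ there is a conjugate $J$ of a member of $\mathcal J_H$ with $AB\preceq_\omega J$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:preorder}, for almost every $\omega$ there is a smallest parabolic subgroup $R_\omega$ with $A\preceq_\omega R_\omega$, and it is non-trivial. Since $AB$ normalizes $A$, we have $R_{(g,h)\omega}=hR_\omega h^{-1}$ for $g\in AB$ and $h\in H$. Lemma~\ref{lem:calculus}(5), applied to the sets $\{R_\omega=R\}$, gives $AB\preceq_\omega N_H(R_\omega)$.

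It is enough to show that the type $S$ of $R_\omega$ almost surely lies in the star of a vertex. For then $S\cup\lk(S)$ is a join if $\lk(S)\neq\emptyset$, and otherwise it lies in a star, which is a join. So suppose that $S$ lies in no star and that the $AB\times H$-invariant set
\[Z=\{\omega\mid R_\omega\text{ has type }S\}\]
is not null. Note that $\lk(S)=\emptyset$. We will show that $B$ is amenable.

For $u\in S$, let $T_u$ be the Bass--Serre tree of the splitting
\[H=H_{\st(u)}*_{H_{\lk(u)}}H_{\Lambda\setminus\{u\}},\]
with a base vertex $o_u$. No vertex stabilizer contains a parabolic subgroup of type $S$. By Lemma~\ref{lem:calculus}(5), no non-null $A\times H$-invariant subset of $Z$ admits an $A$-invariant, $H$-equivariant map to the vertices of $T_u$.

The kernel $e^{-\dist}$ on a tree is positive definite. So $H$ acts on a Hilbert space $\mathcal H_u$ spanned by unit vectors $\eta_x$, indexed by the vertices of $T_u$, with $\langle\eta_x,\eta_y\rangle=e^{-\dist(x,y)}$. Every non-zero $\zeta\in\mathcal H_u$ determines a vertex, measurably and equivariantly. Indeed, $|\langle\zeta,\eta_x\rangle|$ tends to zero as $\dist(o_u,x)\to\infty$, so the set where it exceeds half its supremum is bounded. Take the center of this set; if it is the midpoint of an edge, take the endpoint of type $\st(u)$. It follows that $\bigoplus_{u\in S}L^2_H(Z,\mathcal H_u)$ has no non-zero $A$-invariant vector.

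Let $\beta\colon\Omega\to H$ be the $H$-equivariant map equal to $1$ on $X$. Let $\gamma_u(\omega,g)$ be the set of edges of the geodesic from $\beta(\omega)o_u$ to $\beta(g^{-1}\omega)o_u$. For the vector $\xi$ with coordinates $\omega\mapsto\eta_{\beta(\omega)o_u}$, we have
\[\langle\xi,a\xi\rangle=\sum_{u\in S}\int_{Z\cap X}e^{-|\gamma_u(\omega,a)|}\,dm(\omega).\]
By~\eqref{eq:ergodic}, there are $a_n\in A$ such that $|\gamma_u(\omega,a_n)|\to\infty$ in measure on $Z\cap X$, for all $u\in S$.

Let $\mathcal E$ be the product of the edge sets of the trees $T_u$, for $u\in S$. The group $H$ acts freely on $\mathcal E$, since each stabilizer is parabolic of type contained in $\lk(S)=\emptyset$. Let $\lambda_n(\omega)$ be the uniform probability measure on $\prod_u\gamma_u(\omega,a_n)\subseteq\mathcal E$, or zero if this set is empty. The map $\lambda_n$ is $H$-equivariant.

Fix $b\in B$. Since $b$ commutes with $a_n$, comparing the endpoints of geodesics in a tree gives
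\[|\gamma_u(\omega,a_n)\mathbin{\triangle}\gamma_u(b^{-1}\omega,a_n)|\leq|\gamma_u(\omega,b)|+|\gamma_u(a_n^{-1}\omega,b)|.\]
The two terms on the right have the same distribution on $H\bs Z$, independent of $n$. Hence
\[\int_{Z\cap X}\|\lambda_n(b^{-1}\omega)-\lambda_n(\omega)\|_1\,dm(\omega)\longrightarrow0.\]
Let $\mathcal E_0$ be a set of representatives for the $H$-orbits in $\mathcal E$, and put $\phi_n(\omega)=\lambda_n(\omega)(\mathcal E_0)$. Summing over the translates of $X$ shows that, in $L^1(Z)$,
\[\|\phi_n\|_1\to m(Z\cap X)>0\qquad\text{and}\qquad\|b\phi_n-\phi_n\|_1\to0\quad(b\in B).\]
The action of $B$ on $Z$ is free and has a fundamental domain. Integrating $\phi_n$ over its translates produces almost invariant non-negative vectors in $\ell^1(B)$. So $B$ is amenable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Amenability is a measure equivalence invariant~\cite{Fur}. If both groups are amenable, then both graphs are complete. In that case $\mathcal J_G=\{G\}$ and $\mathcal J_H=\{H\}$, and there is nothing to prove. Assume that both are non-amenable.

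A maximal join that is a clique equals the star of each of its vertices, and so is the whole graph. Any other maximal join subgroup contains a free product of two infinite groups. Thus every member of $\mathcal J_G$ or $\mathcal J_H$ is non-amenable, and is the direct product of an infinite group and a non-amenable group. By Proposition~\ref{prop:join}, every coupling is a weak equivalence between $(G,\mathcal J_G)$ and $(H,\mathcal J_H)$.

A proper inclusion of parabolic subgroups has infinite index, as one sees by retracting onto a vertex group missing from the smaller type. So $\preceq$ coincides with inclusion on parabolic subgroups. A maximal join has empty link, so its subgroup is self-normalizing. It follows that in each pair the relation $\preceq$ between vertex stabilizers forces the vertices to be equal. Hence $\mathcal J_G^\circ=\mathcal J_G$ and $\mathcal J_H^\circ=\mathcal J_H$, and the coupling is exact by Remark~\ref{rem:exact}. Theorem~\ref{thm:main}\eqref{i:circ} completes the proof.
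\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:raag}]
It is shown in~\cite{AGM} that the coset intersection complex of the right-angled Artin group on $\Lambda_i$, with respect to all join subgroups, is homotopy equivalent to $\bigvee_\NN\Lambda_i^{\bowtie}$. The identity map is a weak equivalence between this peripheral structure and the one given by the maximal joins. The corollary now follows from Theorem~\ref{thm:main}\eqref{i:he} and Theorem~\ref{thm:products}.
\end{proof}

\end{document}
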